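# Magnetic Oscillations of a Fractional Hall Dot with Several Landau Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the mesoscopic magnetic oscillations of a parabolic quantum dot with hard-core interactions without taking the strong field limit. The hard cores we consider all give the $1/m$ Laughlin state at strong fields, and give Jain or non-Abelian parton states as the field is lowered. The grand partition function is exact at every field. For a large dot with $n$ occupied levels we resolve it into an explicit series of harmonics and prove an exponentially small error bound. For the parton hard core the period of $m$ flux quanta survives for every $n$, but the thermal damping exponent is multiplied by $(mn+1)/(m+n)$ and the amplitude by a quantum dimension. For Jain states the dominant period is $1/\nu$ flux quanta, where $\nu$ is the filling factor.

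PACS numbers: 73.43.-f, 73.21.La

---

The magnetization of a quantum dot in contact with a particle reservoir oscillates with the flux through the dot. Sivan and Imry [1] calculated these oscillations for free electrons. MacDonald and Johnson [2] calculated them for a parabolic dot with the hard-core interaction [3] that stabilizes the $1/m$ Laughlin state. They found a period of $m$ flux quanta and an amplitude decaying as $\exp(-2\pi^2k_BT/m\gamma)$, where $\gamma$ is the level spacing at the edge. Their solution requires all electrons to lie in the lowest Landau level. Oscillation formulas for Jain and non-Abelian states have since been obtained by assuming a conformal field theory for the edge [4]. Zero modes of microscopic Hamiltonians have also been counted for particular states in a few degenerate Landau levels [5]. We know of no exact calculation of the oscillations of a fractional Hall dot with an arbitrary number of populated levels, and hence with several concentric edges. Here we give one. Our main result is Eqs. (15)–(17), with the error bound (8). It contains the result of Ref. [2] as the case of one level, and it shows that the inner edges change the temperature dependence of the oscillations of the outer one.

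We take spinless electrons with chemical potential $\mu$ in the potential $\frac12m^*\omega_0^2r^2$. The one-particle Hamiltonian is a pair of oscillators with frequencies $\omega_\pm=(\omega_0^2+\omega_c^2/4)^{1/2}\pm\omega_c/2$, where $\omega_c$ is the cyclotron frequency. Put
$$\gamma=\hbar\omega_-,\qquad \rho=\omega_+/\omega_-,\qquad \epsilon=\gamma/k_BT,\qquad q=e^{-\epsilon}.$$
We represent the two raising operators by multiplication by $w$ and $z$. The state $w^az^l$ then lies in Landau level $a$ and has energy $\gamma[(1+\rho)/2+a\rho+l]$.

Fix an odd $m$ and write $m=p+k$ with integers $p\ge0$ and $k\ge1$. The relative motion of a pair has states $w_{ij}^az_{ij}^l$, where $z_{ij}=z_i-z_j$ and $w_{ij}=w_i-w_j$. We give energy $V$ to those with $l<p$ or $a+l<m$, give zero energy to the rest, and let $V\to\infty$. This interaction commutes with the one-particle Hamiltonian, so its only effect is to remove states from the trace. In the lowest Landau level it is the hard core of Ref. [2] for every $p$. The allowed wavefunctions are the polynomials
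$$F=G\prod_{i<j}z_{ij}^{\,p},\tag{1}$$
where $G$ acquires a sign $(-1)^k$ under exchange and vanishes to order $k$ on each set $z_{ij}=w_{ij}=0$. For $k=1$ these are the composite-fermion states of the solvable model of Anand, Jain and Sreejith [6]. For $p=0$ the condition is an oscillator version of the clustering property of parton states [5,7]. The same polynomials appear in a four-dimensional Hall droplet [8].

The polynomials $G$ can be counted by their lowest terms. This step is due to Haiman and Cavey [9], and we include a short proof in the form we need. Order the monomials $w^{\mathbf a}=w_1^{a_1}\cdots w_N^{a_N}$ lexicographically, and let $w^{\mathbf a}f(z)$ be the lowest term of $G$. Exchange symmetry forces $a_1\le\dots\le a_N$. We claim that the possible coefficients are exactly
$$f=Q(z)\prod_{i<j}z_{ij}^{\,(k-|a_i-a_j|)_+},\tag{2}$$
where $x_+=\max(x,0)$ and $Q$ is symmetric within each group of particles with equal $a_i$.

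To see that Eq. (2) is necessary, fix $i<j$. Keep the part of $G$ that has total degree $a_i+a_j$ in $(w_i,w_j)$ and degree $a_l$ in every other $w_l$. This part still vanishes to order $k$ at $z_{ij}=w_{ij}=0$. By minimality it is divisible by $w_i^{a_i}$, and by exchange symmetry it is divisible by $w_j^{a_i}$. The quotient by $(w_iw_j)^{a_i}$ also vanishes to order $k$, and has degree at most $a_j-a_i$ in $w_{ij}$. It is therefore divisible by $z_{ij}^{(k-a_j+a_i)_+}$, and so is $f$. The symmetry of $Q$ follows from that of $G$.

To see that Eq. (2) is sufficient, form a product of $k$ antisymmetric polynomials, which is an allowed $G$. In factor $r=0,\dots,k-1$ use Slater determinants whose Landau levels are $\lfloor(a_i+r)/k\rfloor$, $i=1,\dots,N$. For each $i$ these $k$ numbers add up to $a_i$. Particles $i$ and $j$ share a level in exactly $(k-|a_i-a_j|)_+$ of the factors. The lowest term of the product therefore has the form (2), with $Q$ any product of polynomials symmetric within the levels of the separate factors. Those levels are the sets $\{i:s-k<a_i\le s\}$, $s\ge0$. By induction on $s$, their power sums span the power sums of each group of equal $a_i$. Linear combinations of such products therefore give every $Q$.

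Passing to lowest terms preserves the number of states with given degrees in $w$ and $z$. Let $N_a$ be the size of group $a$. Symmetric polynomials in $N_a$ variables are counted by $1/(q)_{N_a}$, where $(q)_N=\prod_{l=1}^N(1-q^l)$. The grand partition function at any field and temperature is therefore
$$Z=\sum_{N_0,N_1,\ldots\ge0}\frac{q^{E(\mathbf N)}}{\prod_a(q)_{N_a}},\qquad 
E=\tfrac12\mathbf N\cdot K\mathbf N-\sum_a(\phi-a\rho)N_a,\tag{3}$$
with
$$K_{ab}=p+(k-|a-b|)_+,\qquad \phi=N_\phi-1+m/2 .$$
Here $N_\phi=(\mu-\hbar\omega_c/2)/\gamma$ is the nominal number of flux quanta through the dot, as in Ref. [2]. The terms with only $N_0\neq0$ form the partition function of that paper. The matrix $K$ is positive definite, because
$$\xi\cdot K\xi=p\Big(\sum_a\xi_a\Big)^2+\sum_{s\ge0}P_s^2,\qquad P_s=\sum_{s-k<a\le s}\xi_a .\tag{4}$$

We next locate the dominant terms of Eq. (3). For $\phi>0$ define $x_j=x_0-j\rho$, where $x_0$ is the unique solution of $kx_0+p\sum_{j\ge0}(x_j)_+=\phi$. Let $n$ be the number of positive $x_j$ and let $X$ be their sum. Then
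$$x_j=\frac Xn+\rho\Big(\frac{n-1}2-j\Big),\qquad X=\nu\Big[\phi-\frac{k\rho(n-1)}2\Big],\qquad \nu=\frac n{pn+k}.\tag{5}$$
We may think of $x_j$ as the number of partons of each kind in level $j$. The number $\nu$ is the filling factor of the parton state in which $k$ factors fill $n$ levels and $p$ factors fill one [7]. The quantity
$$\delta=\min(x_{n-1},-x_n)$$
measures the distance from a field at which $n$ changes. It is of order $\rho$ at typical fields.

Let $\mathbf N^*$ have entries $x_j$ at $a=kj$, $0\le j<n$, and zero elsewhere. With $\xi=\mathbf N-\mathbf N^*$ we have
$$E=E^*+\tfrac12\xi\cdot K\xi+\sum_ag_aN_a,\qquad E^*=-\tfrac12\Big(k\sum_{j<n}x_j^2+pX^2\Big).\tag{6}$$
For $a=kj+b$ with $0\le b<k$, direct substitution gives
$$g_a=(K\mathbf N^*)_a-\phi+a\rho=(k-b)(-x_j)_++b(-x_{j+1})_+ .$$
Thus $g_a=0$ for $a\le A\equiv k(n-1)$, and $g_a\ge(a-A)\delta$ for $a>A$. The occupations fall into three classes. The $n$ numbers $N_{kj}$ are large, and those with $a>A$ are suppressed. The remaining $(k-1)(n-1)$ numbers, which we call neutral, are small but not suppressed. We accordingly define
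$$Z_\infty=\frac{q^{E^*}}{(q)_\infty^{\,n}}\sum\frac{q^{\xi\cdot K\xi/2}}{\prod_{\rm neutral}(q)_{N_a}},\tag{7}$$
where the $N_{kj}$ run over all integers, the neutral $N_a$ run over nonnegative integers, and $N_a=0$ for $a>A$. We now prove that
$$\Big|\ln\frac Z{Z_\infty}\Big|\le\eta\equiv e^{Cn(1+\epsilon)}\,\frac{q^{\delta}}{1-q}\qquad\text{whenever }\eta\le1.\tag{8}$$
Here and below $C$ denotes a constant that depends only on $m$ and may change from line to line.

Let $\langle\cdot\rangle$ be the average with the positive weights of Eq. (7). Let $\|v\|$ be the maximum of $v\cdot\xi/(\xi\cdot K\xi)^{1/2}$ over real $\xi$ supported on $a\le A$. To bound $\langle q^{v\cdot\xi}\rangle$ from above, use $1/(q)_N\le1/(q)_\infty\le e^{\pi^2/6\epsilon}$, extend all sums over the integers, and complete the square. The map from $\xi$ to $(P_0,\dots,P_A)$ is an integer triangular matrix with unit diagonal. By Eq. (4) the Gaussian sum is then at most $(1+\sqrt{2\pi/\epsilon})^{A+1}$. For the normalization, keep one term with zero neutral occupations, $|\xi_{kj}|\le1$ and $|\sum_j\xi_{kj}|\le1$. It has $\xi\cdot K\xi\le mn$. Hence
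$$\langle q^{v\cdot\xi}\rangle\le\exp\big[Cn(\epsilon+\epsilon^{-1})+\tfrac12\epsilon\|v\|^2\big].$$
Jensen's inequality gives $\langle q^{v\cdot\xi}\rangle\le\langle q^{\sigma v\cdot\xi}\rangle^{1/\sigma}$ for $\sigma\ge1$. Choosing $\sigma=1+\sqrt n/(\epsilon\|v\|)$ improves the bound to
$$\langle q^{v\cdot\xi}\rangle\le\exp\big[Cn\epsilon+C\sqrt n\,\|v\|+\tfrac12\epsilon\|v\|^2\big].\tag{9}$$

For a lower bound on $Z$, discard the terms with occupations above $A$. The remaining weights differ from those of Eq. (7) by one factor for each $j$, equal to $(q)_\infty/(q)_{N_{kj}}$ if $N_{kj}\ge0$ and to zero otherwise. Each factor lies in $[0,1]$ and is at least $1-q^{N_{kj}+1}/(1-q)$. Therefore
$$\frac Z{Z_\infty}\ge1-\frac1{1-q}\sum_{j<n}q^{x_j}\langle q^{\xi_{kj}}\rangle .$$
Since $\xi_{kj}=\sum_{i\le j}(P_{ki}-P_{ki-1})$, with $P_{-1}=0$, the vector $v$ needed here has $\|v\|^2\le2n$. Equation (9) and $x_j\ge\delta$ give the lower half of Eq. (8).

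For an upper bound, replace each $1/(q)_{N_{kj}}$ by $1/(q)_\infty$ and let $N_{kj}$ be any integer. Let $U$ be the vector of occupations above $A$, with sum $|U|$. Its coupling to the other variables is $v\cdot\xi$ with $v=KU$. The Cauchy–Schwarz inequality gives $\|v\|^2\le U\cdot KU\le m|U|^2$. The factor $q^{U\cdot KU/2}$ in the weight therefore compensates the last term in Eq. (9). Using $(q)_N\ge(1-q)^N$ and summing over $U\ne0$, we find
$$\frac Z{Z_\infty}-1\le e^{Cn\epsilon}\Big[\prod_{b\ge1}\Big(1-\frac{e^{C\sqrt n}q^{b\delta}}{1-q}\Big)^{-1}-1\Big].$$
If the constant in $\eta$ is large enough and $\eta\le1$, the right side is at most $\eta$. This proves Eq. (8).

It remains to evaluate $Z_\infty$. Label the neutral occupations by $t_{ib}=N_{k(i-1)+b}$, with $1\le i<n$ and $1\le b<k$. Let $e_0,\dots,e_{n-1}$ be the unit vectors of $\mathbb R^n$, and put
$$\alpha_i=e_i-e_{i-1},\qquad y=k\sum_jN_{kj}e_j+\sum_{i,b}t_{ib}\big[(k-b)e_{i-1}+be_i\big].$$
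The key step is the identity
$$\tfrac12\sum_{a,a'\le A}(k-|a-a'|)_+N_aN_{a'}=\frac{|y|^2}{2k}+R(t),\tag{10}$$
where
$$R(t)=\tfrac12\sum_{i,i',b,b'}(\alpha_i\cdot\alpha_{i'})\Big[\min(b,b')-\frac{bb'}k\Big]t_{ib}t_{i'b'} .$$
The terms containing some $N_{kj}$ agree by inspection. For $i'=i$ and $i'=i+1$ the remaining terms agree because
$$k-|b-b'|-\frac{(k-b)(k-b')+bb'}k=2\Big[\min(b,b')-\frac{bb'}k\Big],$$
$$(b-b')_+-\frac{b(k-b')}k=-\Big[\min(b,b')-\frac{bb'}k\Big].$$
For $|i-i'|>1$ there are no such terms on either side.

The form $R$ is the one in the character formula conjectured by Kuniba, Nakanishi and Suzuki and proved by G. Georgiev [10]. That theorem states that the vacuum character $\chi_0(q;u)=\mathrm{Tr}\,q^{L_0}u^H$ of affine $SU(n)$ at level $k$ is
$$\chi_0(q;u)=(q)_\infty^{1-n}\sum_{\alpha,t}\frac{u^\alpha\,q^{|\alpha|^2/2k+R(t)}}{\prod_{i,b}(q)_{t_{ib}}}.\tag{11}$$
The sum is over $t_{ib}\ge0$ and $\alpha\in\mathbb Z^n$, subject to $\sum_j\alpha\cdot e_j=0$ and $\alpha\equiv\sum_{i,b} b\,t_{ib}\alpha_i \pmod k$. For $k=1$ it is the usual lattice formula, and for $n=1$ it equals one.

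Now write $y=kNe_0+\alpha$, where $N$ is the total number of electrons. The integrality of the $N_{kj}$ is precisely the congruence in Eq. (11). Let $v_N$ be the projection of $Ne_0-\sum_{j<n}x_je_j$ on the hyperplane of zero sum. Applying Eq. (10) to $\xi$ and adding the term in $p$ gives
$$\tfrac12\xi\cdot K\xi=\frac{(N-X)^2}{2\nu}+\frac{|\alpha+kv_N|^2}{2k}+R(t),$$
and hence
$$Z_\infty=\frac{q^{E^*}}{(q)_\infty}\sum_{N\in\mathbb Z}q^{(N-X)^2/2\nu+k|v_N|^2/2}\,\chi_0(q;q^{v_N}).\tag{12}$$
The $n$ edges together thus have the $U(1)\times SU(n)_k$ spectrum that Wen and Blok proposed for the edge of a single parton fluid [11]. A similar emergence of affine characters occurs in Chern–Simons matrix models [12].

As in the edge theories [4], the harmonics follow from a modular transformation. Put $\tilde q=e^{-4\pi^2/\epsilon}$ and $c=n(kn+1)/(n+k)$. For a nonincreasing integer vector $\lambda=(\lambda_0,\dots,\lambda_{n-1})$ with sum $|\lambda|$, let $s_\lambda$ be the Schur function, that is, the $U(n)$ character. Define
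$$d_\lambda=\prod_{i<j}\frac{\sin[\pi(\lambda_i-\lambda_j+j-i)/(n+k)]}{\sin[\pi(j-i)/(n+k)]},\qquad 
S_0=\frac{\prod_{i<j}2\sin[\pi(j-i)/(n+k)]}{[n(n+k)^{n-1}]^{1/2}},$$
$$C_2(\lambda)=\sum_j\lambda_j(\lambda_j+n-1-2j)-\frac{|\lambda|^2}n,\qquad 
D(u)=\prod_{l\ge1}\prod_{i,j=0}^{n-1}\Big(1-\tilde q^{\,l}\frac{u_i}{u_j}\Big).$$
The Kac–Peterson formula [13] states that
$$q^{k|v|^2/2}\chi_0(q;q^v)=(q/\tilde q)^{(c-1)/24}S_0\sum_\lambda d_\lambda\,\chi_\lambda(\tilde q;e^{-2\pi iv}),\tag{13}$$
where the sum is over $\lambda_{n-1}=0$, $\lambda_0\le k$. The Weyl–Kac formula [13] expresses $\chi_\lambda(\tilde q;u)$ as a signed sum of terms
$$\tilde q^{\,C_2(\lambda')/2(n+k)}\,s_{\lambda'}(u)\,(\tilde q)_\infty/D(u),$$
taken over the dominant weights $\lambda'$ in the shifted affine Weyl orbit of $\lambda$. The function $d_{\lambda'}$ changes by the same sign along each orbit, and vanishes for weights on none of these orbits. In Eq. (13) we may therefore replace each $\chi_\lambda$ by its term $\lambda'=\lambda$ and drop the restriction $\lambda_0\le k$.

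Set $u_j=e^{2\pi ix_j}$. The components of $e^{-2\pi iv_N}$ are $u_je^{2\pi i(N-X)/n}$, so $N$ enters only through a phase. Poisson summation gives
$$\sum_Nq^{(N-X)^2/2\nu}e^{2\pi i|\lambda|(N-X)/n}=\sqrt{\frac{2\pi\nu}\epsilon}\sum_{r\in\mathbb Z}\tilde q^{\,\nu(|\lambda|/n+r)^2/2}e^{2\pi irX}.\tag{14}$$
Multiplying $s_\lambda(u)$ by $e^{2\pi irX}$ adds $r$ to every entry of $\lambda$, which removes the restriction $\lambda_{n-1}=0$. Finally, $1/(q)_\infty=(q/\tilde q)^{1/24}(\epsilon/2\pi)^{1/2}/(\tilde q)_\infty$. Collecting factors, we obtain
$$\ln Z=-\epsilon E^*+\frac c{24}\Big(\frac{4\pi^2}\epsilon-\epsilon\Big)+\ln(\sqrt\nu\,S_0)+\ln\mathcal O,\tag{15}$$
with an error of at most $\eta$, where
$$\mathcal O=\frac1{D(u)}\sum_{\lambda_0\ge\dots\ge\lambda_{n-1}}d_\lambda\,e^{-4\pi^2h_\lambda k_BT/\gamma}\,s_\lambda(e^{2\pi ix_0},\dots,e^{2\pi ix_{n-1}}),\tag{16}$$
$$h_\lambda=\frac{C_2(\lambda)}{2(n+k)}+\frac{|\lambda|^2}{2n(pn+k)} .\tag{17}$$
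The slow de Haas–van Alphen variation is contained in $E^*$, and all mesoscopic oscillations are contained in $\mathcal O$. For $n=1$ we have $h_\lambda=\lambda^2/2m$ and $x_0=(N_\phi-1)/m+1/2$, and we recover Eq. (10) of the preprint of Ref. [2] (the Poisson-summed partition function).

Equation (15) can be differentiated to give the magnetization $M=k_BT\,\partial\ln Z/\partial B$. By Eq. (3), $\ln Z$ is convex in the variables $(\epsilon\phi,\epsilon\rho,\epsilon)$. At fixed $n$ and $\epsilon$, the second derivatives of $\ln Z_\infty$ in these variables are $O(\phi^2)$ for large $\phi$. A step of size $\sqrt\eta/\phi$ changes $\eta$ by at most a bounded factor. Bracketing each derivative of $\ln Z$ between difference quotients with this step shows that the two gradients differ by $O(\phi\sqrt\eta)$. The oscillating magnetization is therefore
$$M_{\rm osc}=k_BT\,\frac{\partial\ln\mathcal O}{\partial B},\tag{18}$$
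with an error of $O(\phi\sqrt\eta)$ effective Bohr magnetons.

When $k_BT\gg\gamma$, the oscillations are dominated by the smallest nonzero $h_\lambda$. Take $n\ge2$ and $m\ge3$. The symmetry $\lambda_j\to-\lambda_{n-1-j}$ lets us assume $r=|\lambda|\ge0$. At fixed $r$, $C_2$ is smallest when the entries of $\lambda$ differ by at most one. For $1\le r\le n$ this gives
$$h_r=\frac{r(n-r)(n+1)}{2n(n+k)}+\frac{r^2}{2n(pn+k)},$$
which is strictly concave in $r$. Its minimum is therefore at $r=1$ or $r=n$. Weights with $r>n$ have $h_\lambda>h_n$. Nonzero weights with $r=0$ have $h_\lambda\ge n/(n+k)$, which exceeds $h_1$ when $p=0$ and exceeds $h_n$ when $p\ge1$. The factor $D$ contributes only at the still higher order $\tilde q$. At fixed $n$ we thus have
$$\ln\mathcal O=2d\,\tilde q^{\,h_1}\sum_{j<n}\cos2\pi x_j+2\,\tilde q^{\,h_n}\cos2\pi X+o\big(\tilde q^{\,\min(h_1,h_n)}\big),\tag{19}$$
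where
$$d=\frac{\sin[\pi n/(n+k)]}{\sin[\pi/(n+k)]},\qquad h_n=\frac\nu2,\qquad h_1-h_n=\frac{n^2-1}{2n}\Big(\frac1{n+k}-\frac1{pn+k}\Big).\tag{20}$$
By Eq. (5), at fixed $\rho$ the first term has period $pn+k$ in $N_\phi$ and the second has period $1/\nu$. The first dominates for $p=0$, the second dominates for $p\ge2$, and the two decay at the same rate for $p=1$. The sum in the first term equals $\cos(2\pi X/n)\sin(\pi n\rho)/\sin(\pi\rho)$, so its amplitude is largest when $\omega_+/\omega_-$ is an integer. For $m=3$ the first few cases are as follows.

| $(p,k)$ | $n$ | $\nu$ | Dominant period in $N_\phi$ | Exponent $h$ | Prefactor $d_\lambda$ |
|---|---|---|---|---|---|
| any | 1 | 1/3 | 3 | 1/6 | 1 |
| (0,3) | 2 | 2/3 | 3 | 7/30 | $(1+\sqrt5)/2$ |
| (0,3) | 3 | 1 | 3 | 5/18 | 2 |
| (1,2) | 2 | 1/2 | 4 and 2 | 1/4 | $\sqrt2$ and 1 |
| (2,1) | 2 | 2/5 | 5/2 | 1/5 | 1 |
| (2,1) | 3 | 3/7 | 7/3 | 3/14 | 1 |

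At fixed $k_BT/\gamma$ the error (8) is exponentially small once $\delta\gg n$. For $n\ge2$, $X$ is of order $\rho n^2$, so this holds at most fields with $\omega_+/\omega_-\gg X^{1/3}$. The strong field solution requires $\omega_+/\omega_->X$. In narrow windows where a new level begins to fill, and at still weaker fields, we have established only the exact sum (3). As in Ref. [2], the interaction is an ideal one and the high-energy states are excluded by taking $V\to\infty$. We make no claim about Coulomb interactions. Nor have we shown that one finite $V$ suffices for all dot sizes; the recent proofs of a uniform Laughlin gap [14] concern the lowest Landau level.

The case $p=0$ shows most clearly what is missed in the strong field limit. There the phase of the outer edge is $x_0=\phi/m$ for every $n$, so the oscillation found by MacDonald and Johnson persists with the same period and phase. Its amplitude in $\ln Z$, however, is
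$$2\,\frac{\sin[\pi n/(m+n)]}{\sin[\pi/(m+n)]}\,\exp\Big[-\frac{2\pi^2k_BT}{m\gamma}\,\frac{mn+1}{m+n}\Big].\tag{21}$$
For free electrons, $m=1$, this is independent of $n$, because the edges are independent. For $m>1$ it changes each time a new level is populated at the center of the dot, however far the center is from the outer edge. With increasing $n$ the exponent rises from the Laughlin value to the free-electron value, and the quantum dimension in the prefactor rises from $1$ to $m$. The oscillations of the outer edge thus measure the non-Abelian order of the fluid deep inside it.

## References

1. U. Sivan and Y. Imry, Phys. Rev. Lett. **61**, 1001 (1988).
2. A. H. MacDonald and M. D. Johnson, Phys. Rev. Lett. **70**, 3107 (1993); arXiv:cond-mat/9211021.
3. F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983); S. A. Trugman and S. Kivelson, Phys. Rev. B **31**, 5280 (1985).
4. L. S. Georgiev, arXiv:cond-mat/0311339 and arXiv:hep-th/0408052; A. Cappelli, L. S. Georgiev, and G. R. Zemba, arXiv:0902.1445; A. Cappelli and G. Viola, arXiv:1007.1732.
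5. S. Bandyopadhyay *et al.*, Phys. Rev. B **98**, 161118(R) (2018); M. Tanhayi Ahari *et al.*, SciPost Phys. **15**, 043 (2023); J. R. Cruise and A. Seidel, arXiv:2603.14722.
6. A. Anand, J. K. Jain, and G. J. Sreejith, Phys. Rev. Lett. **126**, 136601 (2021). See also S. Bandyopadhyay, G. Ortiz, Z. Nussinov, and A. Seidel, Phys. Rev. Lett. **124**, 196803 (2020).
7. J. K. Jain, Phys. Rev. B **40**, 8079 (1989).
8. A. Barns-Graham, N. Dorey, N. Lohitsiri, D. Tong, and C. Turner, arXiv:1710.09833.
9. M. Haiman, J. Amer. Math. Soc. **14**, 941 (2001); I. Cavey, arXiv:2203.02843, Sec. 3.
10. A. Kuniba, T. Nakanishi, and J. Suzuki, Mod. Phys. Lett. A **8**, 1649 (1993); G. Georgiev, arXiv:q-alg/9504024, Eqs. (0.5), (0.6) and Sec. 5; M. Butorac, S. Kožić, and M. Primc, Math. Z. **298**, 1003 (2021).
11. X.-G. Wen, Phys. Rev. Lett. **66**, 802 (1991); B. Blok and X.-G. Wen, Nucl. Phys. B **374**, 615 (1992).
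12. N. Dorey, D. Tong, and C. Turner, J. High Energy Phys. 08 (2016) 007.
13. V. G. Kac and D. H. Peterson, Adv. Math. **53**, 125 (1984); V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed. (Cambridge University Press, 1990), Theorems 10.4 and 13.8.
14. OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026), github.com/openai/math; Q. Gao, arXiv:2610.12700; M. G. Scheer and E. Khalaf, arXiv:2610.18854.
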